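\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ind}{\mathbf1}
\title{The generalized cylinder conjecture over prime fields,\\ with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $p$ be prime and let $K$ be a multiset of $p^{r+1}$ points spanning
$\PG(n,p)$, with a multiple of $p^r$ points in each hyperplane. We prove
that for $n\ge r+2$ it is a power of $p$ times a cylinder. This range of
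$n$ is best possible for $p\ge5$ and $r\ge1$. For sets the conclusion
holds in every dimension, which proves the generalized cylinder
conjecture of Kurz and Mattheus over all prime fields.
\end{abstract}

\section{Statement and outline of the proof}

\begin{theorem}[Classification of divisible multisets]\label{thm:main}
Let $p$ be prime, $r\ge0$ and $n\ge r+2$. Let $K$ be a multiset of
$p^{r+1}$ points spanning $\PG(n,p)$. If every hyperplane contains a
multiple of $p^r$ points of $K$, then $K$ is $p^j$ times an
$(r-j)$-cylinder for some $0\le j\le r$.
\end{theorem}

An \emph{$s$-cylinder} is a sum of $p$ parallel affine $s$-flats, not
necessarily distinct. Its multiplicity function is
$\sum_{i=1}^p\ind_{\langle F,P_i\rangle\setminus F}$, where the
\emph{vertex} $F$ is a subspace of projective dimension $s-1$ and
$P_i\notin F$. The images of the $P_i$ in the quotient by $F$ form the
\emph{base}. Thus a $0$-cylinder is any multiset of $p$ points. A
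multiset is \emph{$r$-admissible} if it has $p^{r+1}$ points and a
multiple of $p^r$ points in each hyperplane. All the multisets in the
conclusion of the theorem are $r$-admissible.

\begin{corollary}[Generalized cylinder conjecture over prime fields]
\label{cor:sets}
For every prime $p$ and all $n,r\ge1$, every $r$-admissible set in
$\PG(n,p)$ is an $r$-cylinder. For odd $p$ the same holds for multisets
with all multiplicities at most two.
\end{corollary}

For sets, the divisibility hypothesis can be weakened to an inequality.

\begin{corollary}\label{cor:extremal}
Let $n,r\ge1$, and let $S\subseteq\PG(n,p)$ be nonempty. If every
hyperplane meeting $S$ contains at least $p^r$ of its points, then
$|S|\ge p^{r+1}$, with equality exactly when $S$ is an $r$-cylinder.
\end{corollary}

The case of sets with $r=1$ and $n=3$ is Ball's strong cylinder
conjecture \cite{Ball}; see \cite{DDMS,KM,KMNS} for partial results. It
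was recently proved by Sziklai \cite{Sz} and by Deng, Li and Zhang
\cite{DLZ}. The first assertion of Corollary~\ref{cor:sets} was
conjectured by Kurz and Mattheus \cite{KM}, whose $(r+1)$-cylinders are
our $r$-cylinders. They proved it for $p\le5$ and showed that, for
spanning sets, its truth depends only on $p$ and $n-r$. So \cite{Sz,DLZ}
settle sets with $n=r+2$. Theorem~\ref{thm:main} covers all larger
dimensions and arbitrary multiplicities. In coding terms, it classifies
the $p^r$-divisible $p$-ary linear codes of length $p^{r+1}$ and
dimension at least $r+3$ with no zero coordinate. In particular, their
dimension is at most $r+p$.

The main task is to find a \emph{full line}, meaning a line with exactly
$p$ distinct points of $K$. Write $K(W)$ for the \emph{weight} of a
subspace $W$, the number of points of $K$ in it counted with
multiplicity. The \emph{excess} of a hyperplane $H$ is the integer
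\[
 f(H)=K(H)/p^r-1.
\]
We call $H$ \emph{empty}, \emph{light} or \emph{heavy} according as
$f(H)=-1$, $f(H)=0$ or $f(H)>0$. Our starting point is the identity
\begin{equation}\label{eq:partial}
 U:=\prod_H L_H^{f(H)}=\sum_{E\text{ empty}}\frac{c_E}{L_E},
 \qquad c_E\in\Fp,
\end{equation}
where $L_H$ is an equation of $H$. For sets in dimension three it appears
in \cite[Section~3]{DLZ}.

Take $r=1$ and $n=3$ first. At a point of multiplicity $k$, the identity
writes a product of rational linear forms as a linear combination of
$(kp-1)$th powers. When $k\ge2$, moving one unit between the base-$p$
digits of an exponent shows that all these linear forms vanish on one
line, and this line is full. This is the main new step, and it occupies
Section~\ref{sec:repeated}. Section~\ref{sec:sets} treats sets by the
harmonic identity and trace argument of \cite{Sz}; we derive that
identity directly from \eqref{eq:partial}. Once repeated points are
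allowed, we can project from any point outside $K$, and
Section~\ref{sec:completion} uses projections and sections to reach all
$n$ and $r$. Section~\ref{sec:limits} contains the corollaries and the
limiting examples. The proofs are self-contained, except that
Corollary~\ref{cor:extremal} uses the Griesmer bound and a theorem of
Ward.

\paragraph{Conventions.}
We put $V=\Fp^{n+1}$ and $[j]=(p^j-1)/(p-1)$. Rational means defined over
$\Fp$, and $0^0=1$. A \emph{secant} is a line containing at least two
distinct points of the support of $K$. We call $K$ \emph{primitive} if
some multiplicity is not divisible by $p$.

\section{Elementary counting}

In this section and the next, $K$ is $r$-admissible in $\PG(n,p)$, with
$r\ge1$. It need not span the space.

\begin{lemma}[Sums of excesses]\label{lem:excess}
For every subspace $W$ of dimension $i$, where $-1\le i\le n-1$,
\begin{equation}\label{eq:excess}
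 \sum_{H\supseteq W}f(H)=p^{\,n-r-1-i}K(W)-1.
\end{equation}
\end{lemma}
\begin{proof}
Put $j=n-i$. There are $[j]$ hyperplanes through $W$, and a point outside
$W$ lies in $[j-1]$ of them. Their weights therefore add up to
$p^{j-1}K(W)+p^{r+1}[j-1]$. Divide by $p^r$ and subtract
$[j]=1+p[j-1]$.
\end{proof}

Taking $W=\varnothing$ gives $\sum_Hf(H)=-1$. Hence an empty hyperplane
exists, and no line lies entirely in the support. If $W$ meets the
support, all terms on the left of \eqref{eq:excess} are nonnegative. When
$n=r+2$, the formula for points and lines reads
\begin{equation}\label{eq:local}
 \sum_{H\ni P}f(H)=pK(P)-1,\qquad
 \sum_{H\supseteq\ell}f(H)=K(\ell)-1.
\end{equation}
In that case it also shows that planes have weight divisible by $p$, and
solids have weight divisible by $p^2$.

The next lemma extends an observation of Blokhuis on sets in dimension
three \cite[Theorem~2]{DDMS}.

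\begin{lemma}[A full line gives a cone]\label{lem:cone}
Let $n\ge2$. Suppose that $K$ has a full line, and let $Z$ be the point
of that line outside the support. Then $K(Q)=K(QZ)/p$ for every point
$Q\ne Z$. Consequently $K'(QZ):=K(Q)$ defines an $(r-1)$-admissible
multiset $K'$ in the quotient by $Z$.
\end{lemma}
\begin{proof}
An empty hyperplane $E$ meets the full line, and can do so only at $Z$.
Let $H$ be heavy. By \eqref{eq:excess}, the excesses of the hyperplanes
through $E\cap H$ add up to $-1$, so one of them is an empty hyperplane
$E'\ne E$. Thus $Z\in E\cap E'\subset H$. Every hyperplane of nonzero
excess therefore contains $Z$, and the sums \eqref{eq:excess} for $Q$ and
for the line $QZ$ agree. This gives $pK(Q)=K(QZ)$. The weight of a
subspace through $Z$ is then $p$ times the $K'$-weight of its image,
which proves the last assertion.
\end{proof}

\section{The hyperplane product and its partial fractions}

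\begin{lemma}\label{lem:partial}
For $n\ge2$, identity \eqref{eq:partial} holds with suitable
$c_E\in\Fp$.
\end{lemma}
\begin{proof}
We follow \cite{DLZ}. Write $U=N/D$, where
$D=\prod_{E\text{ empty}}L_E$ and $N=\prod_{H\text{ heavy}}L_H^{f(H)}$.
Then $\deg N=\deg D-1$. Fix an empty hyperplane $E$. Each hyperplane $W$
of $E$ has weight zero, so $\sum_{H\supset W,\,H\ne E}f(H)=0$. Hence the
restrictions of $N$ and $D/L_E$ to $E$ have the same linear factors with
the same multiplicities, and $N\equiv c_ED/L_E\pmod{L_E}$ for some
$c_E\in\Fp$. Now $N-\sum_Ec_ED/L_E$ is divisible by $D$ and has smaller
degree, so it is zero.
\end{proof}

\begin{lemma}[Lines of large weight]\label{lem:large-line}
Let $n=r+2$. Every line of weight at least $p$ has weight divisible by
$p$.
\end{lemma}
\begin{proof}
Let $m=K(\ell)\ge p$. Choose coordinates $(s,t,y)$, with
$y=(y_1,\ldots,y_{n-1})$, such that $\ell$ is $y=0$ and its point $t=0$
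is outside the support. For $Z\in\ell$ let $\zeta_Z(s,t)$ be a nonzero
linear form vanishing at $Z$. Expand \eqref{eq:partial} as a power series
in $y$ over $\Fp(s,t)$; this is possible because no empty hyperplane
contains $\ell$. By \eqref{eq:local}, the lowest term of the product is
\[
 J(y)\prod_{Z\in\ell}\zeta_Z^{\,pK(Z)-m},
\]
where $J$ is a nonzero form of degree $m-1$. In the sum, every
coefficient in $y$-degree $m-1$ is a linear combination of the
$\zeta_Z^{-m}$. Thus there are $a_Z\in\Fp$ with
\[
 \prod_{Z\in\ell}\zeta_Z^{\,pK(Z)-m}=\sum_{Z\in\ell}a_Z\zeta_Z^{-m}.
\]
Set $s=1$ and expand at $t=0$. Up to a nonzero scalar, the left side is
\[
 g(t)^p(t-t^p)^{-m}=t^{-m}\bigl(1+mt^{p-1}+O(t^p)\bigr)
\]
for a polynomial $g$ with $g(0)=1$. The only negative power of $t$ on the
right is $t^{-m}$. Since $p-1-m<0$, we get $m=0$ in $\Fp$.
\end{proof}

\begin{lemma}\label{lem:small-multiplicity}
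Let $r=1$ and $n=3$. If $K$ is primitive, all its multiplicities are less
than $p$.
\end{lemma}
\begin{proof}
Suppose $K(P)\ge p$, and let $\ell$ be any line. Moving $p$ copies of $P$
to a point of $\ell$ changes no weight modulo $p$. It produces a
$1$-admissible multiset in which $\ell$ has weight at least $p$. So
$p\mid K(\ell)$ by Lemma~\ref{lem:large-line}. Each point $Q$ lies on a
line containing no other point of the support, since $[3]>p^2$. Hence
$p\mid K(Q)$ for all $Q$, a contradiction.
\end{proof}

We record the local form of \eqref{eq:partial} for $r=1$ and $n=3$. Fix
an empty plane $w=0$, represent the points outside it by vectors with
$w=1$, and put $V_0=\ker w$. Let $K(P)=k\ge1$. The planes missing $P$
correspond bijectively to the forms $\xi\in V_0^*$: the equation with
value $1$ at $P$ takes the value $1+\xi(y)$ at $P+y$. Thus
\begin{equation}\label{eq:expansion}
 U(P+y)=\sum_{\xi\in V_0^*}\frac{c(\xi)}{1+\xi(y)},
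\end{equation}
where $c(\xi)\in\Fp$ depends on $P$ and is zero unless the plane of $\xi$
is empty. By \eqref{eq:local}, the product $U$ vanishes at $P$ to order
exactly $kp-1$. Expanding in $y$ gives
\begin{equation}\label{eq:moments}
 \sum_\xi c(\xi)\,\xi(y)^j=
 \begin{cases}
  0,&0\le j<kp-1,\\[2pt]
  \kappa\prod_{H\ni P}L_H(y)^{f(H)},&j=kp-1,
 \end{cases}
\end{equation}
as polynomial identities, with $\kappa\ne0$.

\section{Repeated points in dimension three}\label{sec:repeated}

\begin{lemma}[Moving a digit]\label{lem:digit}
Let $\eta_i$ be rational binary linear forms, let $c_i\in\Fp$, and put
$g_j=\sum_ic_i\eta_i^{\,j}$. Let $1\le\alpha,\beta\le p-2$. If
$g_{\alpha+p\beta}$ is a nonzero product of rational linear forms, then
exactly one of its zeros in $\PG(1,p)$ has multiplicity greater than
$\alpha$.
\end{lemma}
\begin{proof}
Put $e=\alpha+\beta$. Given $X\in\PG(1,p)$, choose rational coordinates
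$y_1,y_2$ with $y_1(X)=0$. Write $\eta_i=u_iy_1+v_iy_2$ and
$\mu_l=\sum_ic_iu_i^lv_i^{e-l}$ for $0\le l\le e$. For any
$0\le a,b\le p-1$ with $a+b=e$, we have
$\eta_i^{\,a+pb}=(u_iy_1+v_iy_2)^a(u_iy_1^p+v_iy_2^p)^b$, so
\[
 g_{a+pb}(y_1,1)=\sum_{s=0}^a\sum_{t=0}^b
       \binom as\binom bt\mu_{s+t}\,y_1^{s+pt}.
\]
The exponents $s+pt$ are distinct and the binomial coefficients are
nonzero. Since $g_{\alpha+p\beta}\ne0$, some $\mu_l$ is nonzero; let
$l_X$ be the least such $l$. It follows that every one of these forms
$g_{a+pb}$ is nonzero, and that its multiplicity at $X$ is
\[
 o_X(a)=l_X+(p-1)\max(l_X-a,0).
\]
Therefore $\sum_Xo_X(a)\le a+pb$. By hypothesis, equality holds for
$(a,b)=(\alpha,\beta)$.

Pass to $(\alpha+1,\beta-1)$. The right side drops by $p-1$, and the left
side drops by $p-1$ for each $X$ with $l_X>\alpha$. So there is at least
one such $X$. Pass instead to $(\alpha-1,\beta+1)$. The right side grows
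by $p-1$, and the left side grows by $p-1$ for each $X$ with
$l_X\ge\alpha$. So there is at most one such $X$. Finally,
$o_X(\alpha)>\alpha$ if and only if $l_X>\alpha$.
\end{proof}

\begin{proposition}\label{prop:repeated}
Let $K$ be a primitive $1$-admissible multiset spanning $\PG(3,p)$. Then
every point of multiplicity at least two lies on a full line.
\end{proposition}
\begin{proof}
Let $k=K(P)\ge2$. By Lemma~\ref{lem:small-multiplicity}, $k\le p-1$. Let
$H_0$ be any heavy plane through $P$; there is one by \eqref{eq:local}.
Put $h=f(H_0)$. Since $K$ spans, $1\le h\le p-2$.

Choose coordinates on $V_0$ with $L_{H_0}(y)=y_3$, and take the
coefficient of $y_3^h$ in the case $j=kp-1$ of \eqref{eq:moments}. This
shows that the nonzero binary form
\[
 g=\prod_{H\ni P,\ H\ne H_0}L_H(y_1,y_2,0)^{f(H)}
\]
is an $\Fp$-linear combination of powers of rational linear forms, with
exponent
\[
 kp-1-h=(p-1-h)+p(k-1).
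\]
Both digits lie between $1$ and $p-2$. The points $(y_1:y_2)$ correspond
to the lines $\ell$ with $P\in\ell\subset H_0$, and by \eqref{eq:local}
the multiplicity of $g$ at $\ell$ is $K(\ell)-1-h$.
Lemma~\ref{lem:digit} therefore says that exactly one of these lines has
weight greater than $p$.

Two lines through $P$ of weight greater than $p$ would span a heavy
plane, contradicting what we have just proved. So there is exactly one
such line $\ell$, and it lies in every heavy plane through $P$. The two
sums in \eqref{eq:local} are then equal, which gives $K(\ell)=pk$.

Let $Q\in\ell$ belong to the support. By \eqref{eq:local},
$pK(Q)\ge K(\ell)$, so $K(Q)\ge2$. The argument above applies to $Q$ and
gives $K(\ell)=pK(Q)$. Thus all support points of $\ell$ have
multiplicity $k$, and there are exactly $p$ of them.
\end{proof}

\section{The harmonic identity for sets}\label{sec:sets}

\begin{proposition}[\cite{Sz,DLZ}]\label{prop:sets}
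Every $1$-admissible set $S$ in $\PG(3,p)$ has a full line.
\end{proposition}

We include a short proof. The forms $\lambda_P$ below, the gluing of
$p$th powers and the concluding argument are Sziklai's \cite{Sz}. The
change is that the moments \eqref{eq:moments} replace his R\'edei tensor.

Suppose throughout this section that $S$ has no full line, so that every
line contains at most $p-1$ of its points. By \eqref{eq:local}, the heavy
planes through a point $P\in S$ have total excess $p-1$ and no common
line. Their equations thus span $V_0^*$. In particular $p-1\ge3$, so
$p\ge5$.

\begin{lemma}\label{lem:harmonic}
For each $P\in S$ there is a linear form $\lambda_P$ on $V$ with
$\lambda_P(P)=1$ and the following property. If a secant meets $S$ in
$P,P+t_1v,\ldots,P+t_{m-1}v$, where $v\in V_0$, then
\[
 \lambda_P(v)=-\frac1{m-1}\sum_{i=1}^{m-1}\frac1{t_i}.
\]
\end{lemma}
\begin{proof}
Use the coefficients $c(\xi)$ of \eqref{eq:expansion} at $P$. Given
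coordinates $y_1,y_2,y_3$ on $V_0$, write $\xi=\sum\xi_iy_i$ and put
\[
 \mu_\gamma=\sum_\xi c(\xi)\,
     \xi_1^{\gamma_1}\xi_2^{\gamma_2}\xi_3^{\gamma_3},
 \qquad
 M_j=\sum_{\substack{|\gamma|=j\\ \gamma_1,\gamma_2,\gamma_3<p}}
     \mu_\gamma\frac{y^\gamma}{\gamma!}.
\]
For $j<p$ we have $j!\,M_j=\sum c(\xi)\xi(y)^j$. By \eqref{eq:moments},
$\mu_\gamma=0$ for $|\gamma|\le p-2$, and $M_{p-1}$ is a nonzero multiple
of $\prod_{H\ni P}L_H^{f(H)}$. Since
$\sum c(\xi)\xi_i^p=\sum c(\xi)\xi_i=0$, we also have
\[
 (p-1)!\,dM_p=\sum_\xi c(\xi)\,\xi^{p-1}d\xi.
\]
The right side does not depend on the coordinates. A change of
coordinates therefore alters $M_p$ only by the $p$th power of a linear
form.

Let $H\ni P$ be heavy, and take coordinates with $L_H=y_3$. For $j<f(H)$
the coefficient of $y_3^j$ in \eqref{eq:expansion} vanishes:
\[
 \sum_{\xi_1,\xi_2}\Bigl(\sum_{\xi_3}c(\xi)\xi_3^j\Bigr)
       (1+\xi_1y_1+\xi_2y_2)^{-j-1}=0.
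\]
These negative powers are linearly independent, so each inner sum is
zero. Hence $\mu_\gamma=0$ for $\gamma_3<f(H)$, and $L_H^{f(H)}$ divides
$M_p$ in these coordinates.

Now take the equations of three independent heavy planes through $P$ as
coordinates. Then $M_p$ is divisible by $L_H^{f(H)}$ for each of these
three, and in particular by $y_1y_2y_3$. For any other heavy $H\ni P$,
there is a linear form $B$ with $M_p\equiv B^p\pmod{L_H^{f(H)}}$. The
projective line $L_H=0$ meets the triangle $y_1y_2y_3=0$ in at least two
points, and $B$ vanishes at both. So $L_H$ divides $B$, and
$L_H^{f(H)}$ divides $M_p$. It follows that $M_p=\Lambda M_{p-1}$ for a
linear form $\Lambda$. In any other coordinates the same equation holds
up to a $p$th power. Define $\lambda_P$ by $\lambda_P(P)=1$ and
$\lambda_P|_{V_0}=\Lambda$.

Given the secant, we have $2\le m\le p-1$. Choose coordinates with
$v=(1,0,0)$. By \eqref{eq:local}, the least degree of $M_{p-1}$ in
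$(y_2,y_3)$ is $m-1$. So there is $\delta=(\delta_2,\delta_3)$ with
$|\delta|=m-1$ and $\mu_{(p-m,\delta)}\ne0$. The coefficients of
$y_1^{p-m+1}y_2^{\delta_2}y_3^{\delta_3}$ in $M_p$ and
$\Lambda M_{p-1}$ agree, which gives
\begin{equation}\label{eq:ratio}
 \mu_{(p-m+1,\delta)}=(1-m)\,\Lambda(v)\,\mu_{(p-m,\delta)}.
\end{equation}
For $s\in\Fp$ put
\[
 \tau(s)=\sum_{\xi:\,\xi_1=s}c(\xi)\,\xi_2^{\delta_2}\xi_3^{\delta_3},
 \qquad\text{so that}\qquad
 \sum_ss^i\tau(s)=\mu_{(i,\delta)}.
\]
These sums vanish for $0\le i<p-m$, so $\tau$ is given by a polynomial of
degree at most $m-1$. A plane with $\xi_1=-1/t_i$ contains $P+t_iv$ and
is not empty, so $\tau(-1/t_i)=0$. Thus $\tau$ is a scalar multiple of
$\prod_i(1+t_is)$. Its coefficients of $s^{m-1}$ and $s^{m-2}$ are
$-\mu_{(p-m,\delta)}$ and $-\mu_{(p-m+1,\delta)}$. The second divided by
the first is $\sum_i1/t_i$, and \eqref{eq:ratio} gives the formula.
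\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Let a secant $\ell$ through $P\in S$ meet $S$ in the $m$ points
$Q_i=P+t_iv$, where now one $t_i$ is zero. By Lemma~\ref{lem:harmonic},
\[
 a_i:=\lambda_{Q_i}(v)=\frac1{m-1}\sum_{j\ne i}\frac1{t_i-t_j}.
\]
Pairing the terms $(i,j)$ and $(j,i)$ gives $\sum t_ia_i=m/2$ and
$\sum t_i^2a_i=\sum t_i$. Hence
\begin{equation}\label{eq:line-sum}
 \sum_{Q\in S\cap\ell}\lambda_Q(P)\,Q
   =\sum_i(1-t_ia_i)(P+t_iv)=\frac m2\,P.
\end{equation}

At most $p-1$ planes through a point of $S$ are heavy, so there is a
light plane $\pi$. Put $T=S\cap\pi$, and consider the operator
\[
 \Theta(x)=\sum_{Q\in T}\lambda_Q(x)\,Q
\]
on the three-dimensional vector space underlying $\pi$. Its trace is
$|T|=0$ in $\Fp$. Suppose $P\in T$ lies on $d$ secants of $T$, of sizes
$m_1,\ldots,m_d$. Then $\sum(m_i-1)=p-1$, and $2\le d\le p-1$ because
there is no full line. By \eqref{eq:line-sum},
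\[
 \Theta(P)=P+\sum_{i=1}^d\Bigl(\frac{m_i}2-1\Bigr)P
          =\frac{1-d}2\,P\ne0.
\]
As $p\ne3$, a nonzero operator of trace zero in dimension three is not
scalar. Its eigenvectors lie, projectively, in the union of a line and a
point. So some line $\ell$ contains exactly $p-1$ points of $S$.

The planes through $\ell$ have total excess $p-2$, so at least two of
them are light. Let $Q_1,Q_2$ be the points of $S\setminus\ell$ in two
such planes. By \eqref{eq:local}, each $P\in S\cap\ell$ lies in exactly
one heavy plane $H_P$ not containing $\ell$. The secant $PQ_i$ lies in
some heavy plane, and this must be $H_P$ since $\langle\ell,Q_i\rangle$
is light. The $p-1$ planes $H_P$ meet $\ell$ in different points, and all
contain the line $Q_1Q_2$. By \eqref{eq:local} this line has at least $p$
points of $S$, a contradiction.
\end{proof}

\section{Sections and projections complete the argument}
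\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n+r$. For $r=0$ there is nothing to prove, so let
$r\ge1$. If $K$ is not primitive, divide its multiplicities by $p$ and
apply the case $(n,r-1)$. Assume that $K$ is primitive.

It suffices to find a full line. Indeed, the multiset $K'$ of
Lemma~\ref{lem:cone} is then primitive and $(r-1)$-admissible, and it
spans $\PG(n-1,p)$. By induction it is an $(r-1)$-cylinder, so $K$ is an
$r$-cylinder.

Among the points whose multiplicity is not divisible by $p$, choose a
point $P$ with $k=K(P)$ as small as possible. There are $[n]>p^{r+1}$
lines through $P$, so one of them, say $\ell_0$, is not a secant.

\medskip\noindent\emph{Case 1: $n=3$.}
Here $r=1$, and Proposition~\ref{prop:repeated} or
Proposition~\ref{prop:sets} provides a full line.

\medskip\noindent\emph{Case 2: $n=r+2\ge4$.}
We claim that some secant through $P$ has weight less than $p$.
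Otherwise all of them have weight divisible by $p$, by
Lemma~\ref{lem:large-line}. A plane through $P$ containing $d$ of them
has weight congruent to $k(1-d)$ modulo $p$. Plane weights are divisible
by $p$, so $d=1$ or $d=p+1$. The union of the secants through $P$ is
therefore a subspace. It contains the support but not $\ell_0$, which is
impossible because $K$ spans.

Let $\ell\ni P$ be a secant with $K(\ell)<p$. One of the $[r+1]$ planes
through $\ell$ has weight at most $K(\ell)+p^{r+1}/[r+1]<2p$, and hence
exactly $p$. One of the $[r]$ solids through this plane has weight at
most $p+(p^{r+1}-p)/[r]=p^2$, and hence exactly $p^2$. The restriction of
$K$ to this solid is $1$-admissible, and it is primitive because it
contains $P$. It spans the solid, since $\ell$ is a secant and the weight
increased at each step. By Case~1 it has a full line.

\medskip\noindent\emph{Case 3: $n\ge r+3$.}
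For $Z\in\ell_0\setminus\{P\}$, let $K_Z$ be the projection of $K$ from
$Z$, in which each line through $Z$ has its weight as multiplicity. This
multiset is $r$-admissible and spans $\PG(n-1,p)$. The image $\bar P$ of
$P$ has multiplicity $k$, so $K_Z$ is primitive. By induction it is an
$r$-cylinder. Its base spans a space of dimension $n-1-r\ge2$ and so is
not collinear. The lines through $\bar P$ are therefore of two kinds. A
line meeting the vertex has $p$ points of multiplicity $k$ and one of
multiplicity zero. A line missing the vertex has the weight of a line in
the base, which is less than $p$.

For one choice of $Z$, take a line of the first kind. It is the image of
a plane $\sigma\supset\ell_0$ of weight $kp$. Since $kp\ge p$, the image
of $\sigma$ is of the first kind for every $Z\in\ell_0\setminus\{P\}$.
Each line of $\sigma$ missing $P$ passes through such a point $Z$, so it
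has weight $0$ or $k$.

Let $Q\ne P$ be any support point of $\sigma$; there is one because
$kp>k$. Counting along the lines of $\sigma$ through $Q$ gives
\[
 kp=K(PQ)+p\bigl(k-K(Q)\bigr),\qquad\text{that is,}\qquad K(PQ)=pK(Q).
\]
Hence all support points of $PQ$ other than $P$ have the same
multiplicity $k'$. If there are $h$ of them, then $k+hk'=pk'$, or
$k=(p-h)k'$. Thus $k'$ divides $k$ and is not divisible by $p$. By the
choice of $P$ we have $k'=k$, so $h=p-1$ and $PQ$ is full.
\end{proof}

\section{Consequences and limiting examples}\label{sec:limits}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
In both cases $K$ is primitive, with multiplicities at most two. It
remains $r$-admissible in its span, so we may assume that it spans
$\PG(n,p)$. For $n\ge r+2$, apply Theorem~\ref{thm:main}. For $n\le r$,
formula \eqref{eq:excess} would make every multiplicity divisible by
$p$. This leaves $n=r+1$, where
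\begin{equation}\label{eq:boundary}
 K(Q)=1+\sum_{H\ni Q}f(H).
\end{equation}
If no hyperplane is heavy, exactly one is empty. Then $K$ is its
complement, which is an $r$-cylinder.

Otherwise fix a heavy hyperplane $H_0$. Applying \eqref{eq:boundary} at a
support point of $H_0$ gives $f(H_0)=1$. It also shows that no support
point lies in two heavy hyperplanes. So every hyperplane $H\ne H_0$ of
nonzero excess meets $H_0$ in a subspace of weight zero. Suppose that $d$
subspaces arise in this way. By \eqref{eq:excess}, the hyperplanes other
than $H_0$ through each of them have total excess $-2$. Therefore
$-1=\sum_Hf(H)=1-2d$, and $d=1$. Call this subspace $F$. By
\eqref{eq:boundary}, $K$ is constant on $H\setminus F$ for each
hyperplane $H\supset F$, so it is an $r$-cylinder with vertex $F$.
\end{proof}

The Griesmer bound states that a linear code over $\Fp$ of dimension $n$
and minimum distance $d$ has length at least
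$\sum_{i=0}^{n-1}\lceil d/p^i\rceil$. Ward \cite{Ward} proved that if
equality holds and $p^r\mid d$, then $p^r$ divides every Hamming weight
of the code.

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
Fix $P\in S$ and a large multiple $s$ of $p^r$. Give each line $\ell\ni P$
the multiplicity $s-|S\cap\ell|+1$. This multiset in $\PG(n-1,p)$ lists
the columns of a generator matrix of a code of dimension $n$ and length
$s[n]-|S|+1$. Its nonzero Hamming weights are $sp^{n-1}-|S\setminus H|$
for hyperplanes $H\ni P$. They are at least $sp^{n-1}-e$, where
$e=|S|-p^r\ge0$. The Griesmer bound therefore gives
\[
 p^r-1\le\sum_{i=1}^{n-1}\lfloor e/p^i\rfloor.
\]
If $e\le(p-1)p^r$, the right side is at most
$\sum_{i=1}^r(p-1)p^{r-i}=p^r-1$, and it is smaller unless
$e=(p-1)p^r$. So $|S|\ge p^{r+1}$. In the case of equality, the code has
minimum distance $sp^{n-1}-e$ and meets the Griesmer bound. Ward's
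theorem gives $p^r\mid|S\cap H|$ for all $H\ni P$. Since $P$ was
arbitrary, $S$ is $r$-admissible, and Corollary~\ref{cor:sets} applies.
Conversely, an $r$-cylinder has $p^{r+1}$ points.
\end{proof}

\paragraph{The dimension $n=r+1$.}
Let $p\ge5$ and $r\ge1$. The following example comes from the quadrangle
configuration of Blokhuis, Marino and Mazzocca \cite[Example~10]{BMM}.
Take four lines $E_1,\ldots,E_4$ of $\PG(2,p)$, no three concurrent, and
their three diagonals $D_1,D_2,D_3$. Put
\[
 K=1+\sum_{i=1}^3\ind_{D_i}-\sum_{i=1}^4\ind_{E_i}.
\]
Each point on two of the $E_i$ lies on a diagonal, so $K\ge0$. The total
weight is $p^2$, and every line has weight congruent to $1+3-4=0$ modulo
$p$. The largest multiplicity is three, so $K$ is primitive. It is not a
cylinder: the $E_i$ are empty and not concurrent, whereas the vertex of
a cylinder lies in every empty hyperplane.

Now pull $K$ back along a surjection $\Fp^{r+2}\to\Fp^3$, with
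multiplicity zero on the kernel. The result is primitive and
$r$-admissible, and it spans $\PG(r+1,p)$. Its empty hyperplanes have no
common subspace of codimension two, so it is not an $r$-cylinder. Thus
neither the range $n\ge r+2$ in Theorem~\ref{thm:main} nor the
multiplicity bound in Corollary~\ref{cor:sets} can be relaxed.

\paragraph{Fields of nonprime order.}
Kurz and Mattheus \cite{KM} gave counterexamples to the analogue of
Corollary~\ref{cor:sets} over every nonprime field, in suitable
dimensions. For $q=p^h\ne4$ with $h\ge2$, dimension three is enough. The
following sets have $q^2$ points, meet every plane of $\Fq^3$ in a
multiple of $q$ points, and contain no affine line.

For $h\ge3$ take $\{(x,y,x^p+y^{p^2}):x,y\in\Fq\}$. This is an additive
group, and a nonempty plane section is a coset of a subgroup of index
dividing $q$. It contains no line because $t,t^p,t^{p^2}$ are linearly
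independent functions on $\Fq$.

For $h=2$ and odd $p$ take $\Fp^3+\omega T$, where
$\omega\in\Fq\setminus\Fp$ and $T\subset\Fp^3$ is a noncollinear set of
$p$ points. A nonzero linear form maps $\Fp^3$ onto a group of order $p$
or $p^2$. Accordingly, a plane meets each of the $p$ cosets in $0$ or
$p^2$ points, or meets all of them in $p$ points. The $\omega$-components
of a line in the set would form a flat of positive dimension inside $T$,
and there is none.

\paragraph{Scope of the result.}
Over prime fields, the classification is complete for sets, and for
multisets spanning dimension at least $r+2$. In dimension at most $r$,
all multiplicities are divisible by $p$, and the question reduces to a
smaller $r$. We do not classify the primitive multisets that span
dimension exactly $r+1$ and have a point of multiplicity at least three.
For $r=1$ these correspond to the planar configurations of white and
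black points studied in \cite[Section~3]{BMM}.

\begin{thebibliography}{9}
\bibitem{Ball}
S.~Ball, On the graph of a function in many variables over a finite
field, \emph{Des. Codes Cryptogr.} 47 (2008), 159--164.

\bibitem{BMM}
A.~Blokhuis, G.~Marino and F.~Mazzocca, Generalized hyperfocused arcs in
$\PG(2,p)$, \emph{J. Combin. Des.} 22 (2014); arXiv:1304.3617.

\bibitem{DDMS}
J.~De~Beule, J.~Demeyer, S.~Mattheus and P.~Sziklai, On the cylinder
conjecture, \emph{Des. Codes Cryptogr.} 87 (2019), 879--893.

\bibitem{DLZ}
H.~Deng, W.~Li and W.~Zhang, The strong cylinder conjecture and R\'edei's
factorization conjecture in three dimensions, arXiv:2611.11414 (2026).

\bibitem{KMNS}
G.~Kiss, \'A.~Mark\'o, Z.~L.~Nagy and G.~Somlai, Cylinder type and
$p$-divisible sets in $\Fp^3$, arXiv:2601.09910 (2026).

\bibitem{KM}
S.~Kurz and S.~Mattheus, A generalization of the cylinder conjecture for
divisible codes, \emph{IEEE Trans. Inform. Theory} 68 (2022);
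arXiv:2011.02923.

\bibitem{Sz}
P.~Sziklai, The strong cylinder conjecture over prime fields,
arXiv:2611.12153 (2026).

\bibitem{Ward}
H.~N.~Ward, Divisibility of codes meeting the Griesmer bound,
\emph{J. Combin. Theory Ser. A} 83 (1998), 79--93.
\end{thebibliography}

\end{document}
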